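\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hS}{\widehat{S}}

\title{Hyperbolic knots without homogeneously adequate diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 57K10; Secondary 57K12, 57K14, 57K32.}
\keywords{state surfaces, adequate diagrams, handlebody-knots, hyperbolicity}

\begin{abstract}
We construct infinitely many hyperbolic knots, no diagram of which has a Kauffman state that is both adequate and homogeneous. This solves a problem posed by Ozawa. Each knot bounds a genus one Seifert surface that thickens to a $3$-decomposable hyperbolic handlebody-knot. By cutting this surface along state disks and examining which pieces can be rectangles, we bound the number of sign changes of an adequate homogeneous state. It follows that such a knot is homogeneously adequate only if it is semi-adequate, and in our examples the Jones polynomial excludes the latter.
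\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every knot diagram carries a supply of spanning surfaces. The classical ones are the checkerboard surfaces and the surface given by Seifert's algorithm, and both come from the following construction. A \emph{state} $\sigma$ of a diagram $D$ gives each crossing a sign, $+$ or $-$, which selects its $A$- or $B$-smoothing. Smoothing all crossings turns $D$ into disjoint \emph{state circles}. Spanning the circles by disks and restoring each crossing by a half-twisted \emph{band}, one obtains the \emph{state surface}. The \emph{state graph} has the circles as vertices and the crossings as edges.

The state is \emph{adequate} if this graph has no loop. It is \emph{homogeneous} if $\sigma$ is constant on each \emph{block}, that is, on each maximal connected subgraph without a cut vertex. A knot is \emph{homogeneously adequate} if one of its diagrams has a state with both properties, and \emph{semi-adequate} if one of its diagrams has an adequate state of constant sign.

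The homogeneously adequate knots include the alternating knots, the positive knots, the homogeneous knots of Cromwell \cite{Cro:89}, and the semi-adequate knots of Lickorish-Thistlethwaite \cite{LicThi:88}. Ozawa \cite{Oza:11} proves that the surface of an adequate homogeneous state is essential. For hyperbolic knots, Futer-Kalfagianni-Purcell \cite{FutKalPur:14} study the geometric type of this surface, and Bartholomew-McQuarrie-Purcell-Weser \cite{BMPW:15} use it to estimate volume. It is not clear from the definition that these results leave out any knot, and the list of problems in \cite[Section 5]{Oza:11} begins with the following one.

\begin{problem*}[Ozawa]
Prove that some knot is not homogeneously adequate.
\end{problem*}

To our knowledge, the problem has remained open. Knots that are not semi-adequate are well known, since one of the two extreme coefficients of the Jones polynomial of a semi-adequate knot is $\pm1$ \cite{LicThi:88}; see also the partial answer by Stoimenow recorded in \cite[Section 6]{Oza:11}. This test says nothing about states that use both signs, and a knot has infinitely many diagrams on which such a state might live.

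We control these states with an idea of Ozawa-Wang \cite{OzaWan:26}. They consider a genus two handlebody-knot whose exterior is split by an essential pair of pants. The pair of pants cuts an essential annulus into \emph{good rectangles}, and hyperbolicity follows when the rectangles available on its two sides fail to match. We use this in two ways. First, the hyperbolic handlebody-knots so obtained carry our examples. Second, we cut in the same manner along disks bounded by the state circles. These disks split the knot exterior into one part for each block, and they cut a Seifert surface into pieces. Where a positive block meets a negative one, the rectangles fail to match, and the failure costs Euler characteristic.

\subsection*{Main results}
The first result solves the problem, and does so among hyperbolic knots.

\begin{theorem}\label{teo:main}
There are infinitely many hyperbolic knots of genus one that are not homogeneously adequate.
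\end{theorem}

The knots are explicit; see Section \ref{sec:examples}. The proof rests on an inequality that holds for all reduced diagrams of a knot at once. An edge of $D$ is a \emph{sign change} of $\sigma$ if the crossings at its two ends have different signs. A Seifert surface $S$ of positive genus is \emph{totally knotted} if $\partial N(S)$ is incompressible in the exterior of $S$.

\begin{theorem}\label{teo:sign_changes}
Suppose a knot $K$ bounds a totally knotted Seifert surface of genus $g$. Then an adequate homogeneous state of a reduced diagram of $K$ has at most $8g-4$ sign changes.
\end{theorem}

In genus one, the bound is small enough to remove the mixed states.

\begin{theorem}\label{teo:genus_one}
Suppose a knot $K$ bounds a genus one Seifert surface whose regular neighborhood is a hyperbolic handlebody-knot. Then $K$ is hyperbolic, and $K$ is homogeneously adequate if and only if it is semi-adequate.
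\end{theorem}

Ozawa's problem goes on to ask for a characterization of homogeneously adequate knots. We address this only for the knots of Theorem \ref{teo:genus_one}.

Theorem \ref{teo:sign_changes} is related to the estimates of Menasco-Thistlethwaite \cite{MenThi:92} for surfaces in alternating knot exteriors, and to the meridional cusps that Delman-Roberts \cite{DelRob:20} obtain from plumbings. The principle that blocks of opposite sign turn arcs in opposite directions appears in Feller-Lewark-Orbegozo Rodriguez \cite{FelLewOrb:25}. The complex of Section \ref{subsec:pages} refines a branched surface described in \cite[Section 2]{Oza:11}; compare the non-prime arcs of \cite{FutKalPur:13}. Spinning a surface around the boundary is an idea of Thurston; see Walsh \cite{Wal:11}.

\subsection*{Convention}
Everything is piecewise linear, and intersections are transversal. We write $N(X)$ for a regular neighborhood of $X\subset S^3$ and $E(X)$ for its exterior. A handlebody-knot $V$ of genus two is \emph{hyperbolic} if $E(V)$ contains no essential disk, annulus or torus. In that case every incompressible annulus in $E(V)$ is $\partial$-parallel. Diagrams lie on a $2$-sphere $S^2\subset S^3$. A diagram is \emph{reduced} if it has no nugatory crossing. It is \emph{prime} if every circle meeting it in two points has no crossings on one side. A prime diagram of a non-trivial knot is reduced.

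\section{Preliminaries}\label{sec:prelim}

\subsection{Blocks}
A connected diagram with an adequate state is reduced if and only if the state graph has no bridge. The co-core of a band is called a \emph{crossing arc}, and we denote a crossing and its crossing arc by the same letter.

\begin{theorem}[Ozawa {\cite[Section 2]{Oza:11}}]\label{teo:ozawa}
Let $D$ be a connected reduced diagram of a link $L$, with at least one crossing and with an adequate homogeneous state. Then $L$ is non-trivial and non-split, and the state surface is $\pi_1$-essential in $E(L)$.
\end{theorem}

A crossing arc does not separate the state surface. Hence Theorem \ref{teo:ozawa} implies that no crossing arc is homotopic, relative to its ends, into $\partial E(L)$.

Until the end of Section \ref{sec:sign_changes}, $D$ is a reduced diagram of a knot $K$, and $\sigma$ is an adequate homogeneous state of $D$ with $m>0$ sign changes.

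The circles and bands of a block $b$ form a link diagram $D_b$. Each circle of $b$ bounds a disk in $S^2$ that misses the rest of $D_b$, since it is not a cut vertex of $b$. These disks are the \emph{black faces} of $D_b$, and together with the bands they form a checkerboard surface $F_b$. The diagram $D_b$ is alternating because $\sigma$ is constant on $b$. Since $b$ is $2$-connected and has at least two edges, we have the following.
\begin{equation}\label{eq:faces}
\text{Distinct edges of a black face of $D_b$ border distinct white faces.}
\end{equation}

\subsection{Pages}\label{subsec:pages}
Let $\Lambda$ be the union of all state circles and bands. A \emph{branch} at a state circle $C$ is the closure of a component of $\Lambda-C$. The branches at $C$ correspond to the blocks containing $C$, and we denote their number by $k(C)$. They have disjoint projections to $S^2$, each lying on one side of $C$. If $k(C)=1$, the other side is called the \emph{empty side} of $C$.

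\begin{lemma}\label{lm:pages}
Each state circle $C$ bounds $k(C)$ disks, called \emph{pages}, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The interiors of all pages are disjoint from one another and from $\Lambda$. If $k(C)=1$, the page of $C$ is its empty side.
\item The pages and bands cut $S^3$ into one part $Y_b$ for each block $b$.
\item There is an orientation-preserving homeomorphism from $S^3$ cut along $F_b$ to $Y_b$ that is the identity on the circles and bands of $b$, and takes the sides of the black faces to sides of pages.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue for all connected reduced link diagrams, by induction on the number of blocks. For one block, take the black faces.

Otherwise, choose $C$ with $k:=k(C)>1$. Let $X_1,\dots,X_k$ be the branches at $C$, each enlarged by the empty sides of its circles. Their projections are still disjoint. Therefore, over either side of $C$, there are graphs of functions vanishing on $C$ that pass above any prescribed $X_i$'s on that side and below the others. Stacking such graphs, we enclose each $X_i$ in a ball $B_i$ bounded by two of them, so that the balls meet only in $C$. The rest of $S^3$ consists of $k$ balls, each bounded by two disks. Thickening the $B_i$'s across these, we may assume that they fill $S^3$.

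Let $d_i\subset S^2$ be the side of $C$ not containing $X_i$. There is an orientation-preserving homeomorphism from $S^3$ cut along $d_i$ to $B_i$ that is the identity on $C\cup X_i$. By induction, the diagram formed by $C$ and $X_i$ has a system of pages, one of which is $d_i$. The images of these $k$ systems form the required one.
\end{proof}

Shrink each band to its crossing arc, and let $Z$ be the resulting union of pages. Put $E:=E(K)$. A page meets $E$ in a polygon whose sides are alternately crossing arcs and arcs in $\partial E$. By adequacy, no crossing arc occurs twice in one polygon.

Let $x$ be a crossing in a block $b$, joining the circles $C$ and $C'$. The pages of $C$ and $C'$ divide a neighborhood of $x$ into sectors. Two sectors lie between a page of $C$ and a page of $C'$. They belong to $Y_b$, and we call them \emph{smooth}. Every other sector lies between two pages of one circle, belongs to a part other than $Y_b$, and is called a \emph{cusp}.

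The graph $\tau:=Z\cap\partial E$ has its vertices at the ends of the crossing arcs. Along each edge of $D$ lying on a circle $C$, it has $k(C)$ parallel arcs. We regard $\tau$ as a train track transverse to the meridians of $\partial E$, with cusps as above. A component of $\partial E-\tau$ lying in $Y_b$ follows $K$ through crossings of $b$, and ends in a cusp at the first crossing outside $b$ in either direction. Since $m>0$, there are at least two blocks, so all these components are bigons.

\subsection{Labels}
A \emph{chord} is an arc in a page with its ends on crossing arcs. Consider a closed curve in $\partial Y_b$ made of chords. Consecutive chords meet at a \emph{corner}, which is smooth or a cusp according to the sector it passes through.

By Lemma \ref{lm:pages}(iii), the white faces of $D_b$ cut $Y_b$ into two balls, one above and one below the diagram. At each corner, the curve passes from one ball to the other through one white face, which we call the \emph{label} of the corner. The labels are as follows.
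\begin{enumerate}[label=(L\arabic*)]
\item\label{itm:cusp} A cusp lies on an edge of $D_b$. Its label is the white face bordering that edge.
\item\label{itm:smooth} Suppose a chord on one side of a black face ends in a smooth corner at $x$. Of the two edges of this face at $x$, exactly one passes under at $x$ when seen from that side. The label is the white face bordering that edge.
\end{enumerate}
For \ref{itm:smooth}, note that the upper side of a half-twisted band turns toward the edge that dips down.

The part $Y_b$ is homotopy equivalent to a graph with two vertices and one edge for each white face. Hence, if the curve is null-homotopic in $Y_b$, then its cyclic word of labels reduces to the empty word by repeatedly deleting two equal adjacent labels.

\section{Seifert surfaces in block exteriors}\label{sec:spun}

Let $S\subset E$ be a totally knotted Seifert surface of genus $g$; in particular, $S$ is incompressible. Let $\tE$ be the infinite cyclic cover of $E$. We lift $Z\cap E$ to $\tE$ and keep the terms page, crossing arc and chord for the lifts. A lift $\tS$ of $S$ divides $\tE$ into halves $\tE_-$ and $\tE_+$. Let $t$ be the generating covering translation with $t\tE_+\subset\tE_+$.

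Let $W$ be a regular neighborhood of $\tE_-\cup\partial\tE$, and $\hS$ its frontier. The surface $\hS$ is a copy of $S$ with a half-open cylinder attached. We arrange that, outside a compact set, it is the lift of a torus parallel to $\partial E$ that meets $Z$ in a copy of $\tau$.

\begin{lemma}\label{lm:normal}
After a compactly supported isotopy fixing $\partial\tE$, the surface $\hS$ meets each page only in chords whose ends lie on distinct crossing arcs.
\end{lemma}
\begin{proof}
We first claim that no such isotopy makes $\hS$ disjoint from a crossing arc $x\subset t\tE_+$. Let $M$ be the part of $\tE$ between $\tS$ and $t\tS$, and take a base point in $M\cap\partial\tE$. Then
\[
\pi_1(\tE)=\pi_1(\tE_-)*_{\pi_1(\tS)}\pi_1(M)*_{\pi_1(t\tS)}\pi_1(t\tE_+),
\]
so the intersection of the two outer factors lies in $\pi_1(\tS)\cap\pi_1(t\tS)$. As $S$ is totally knotted, $\pi_1(\partial M)$ injects into $\pi_1(M)$, and this last intersection is generated by the longitude.

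Close $x$ up by paths in $\partial\tE$. This gives an element of $\pi_1(t\tE_+)$. If $\hS$ could be moved off $x$, then $x$ would be homotopic into $W$ relative to its ends, and the element would also lie in $\pi_1(\tE_-)$. So it would be a power of the longitude, and $x$ would be homotopic into $\partial\tE$. This contradicts Theorem \ref{teo:ozawa} and proves the claim.

Both ends of $x$ lie in $W$, so every isotoped copy $\hS'$ of $\hS$ meets $x$ at least twice. All but finitely many crossing arcs either miss $\hS$, or lie in $t\tE_+$ and meet $\hS$ exactly twice. Therefore the finite sum
\[
\sum_x\bigl(|\hS'\cap x|-|\hS\cap x|\bigr)
\]
is bounded below. Choose $\hS'$ to minimize it and, subject to this, to minimize the number of circles of intersection with the pages. Since $\hS'$ is incompressible and $\tE$ is irreducible, an innermost circle in a page could be removed without increasing the sum. So there are no circles. If a chord had both ends on one crossing arc, pushing $\hS'$ across the disk cut off by an outermost such chord would lower the sum by two.
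\end{proof}

Hereinafter $\hS$ is in this position, and $W$ is moved along with it. The chords cut $\hS$ into compact surfaces, called \emph{pieces}. Each piece $Q$ projects into some $Y_b$, and we denote by $c(Q)$ the number of its cusps. A disk piece with two cusps plays the role of a good rectangle in \cite{OzaWan:26}. All but finitely many pieces are of this kind, being copies of the bigons of $\tau$.

\begin{lemma}\label{lm:euler}
We have $\sum_Q\bigl(c(Q)-2\chi(Q)\bigr)=4g-2$.
\end{lemma}
\begin{proof}
The chords form a train track in $\hS$. Extend its tangent directions to a line field on $\hS$ with finitely many singularities, all inside pieces. The indices in $Q$ add up to $\chi(Q)-c(Q)/2$. Outside a compact set, we may take the line field to be non-singular and transverse to the lifted meridians, so that it is homotopic there to the field of longitudes. By the Poincar\'e-Hopf theorem, the total index is $\chi(S)=1-2g$.
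\end{proof}

\section{Rectangles and sign changes}\label{sec:sign_changes}

Orient each state circle $C$. The \emph{front} of a disk bounded by $C$ is the side from which $C$ is seen counterclockwise, and the other side is its \emph{back}. By Lemma \ref{lm:pages}(iii), each part $Y_b$ at $C$ is bounded by the front of one page and the back of the next. These correspond to the front and the back of the black face of $D_b$ bounded by $C$.

\begin{lemma}\label{lm:over}
Let $e\subset C$ be a sign change with ends $x\in b$ and $y\in b'$. From exactly one of the two sides, front or back, $e$ is seen to pass over both at $x$ in $D_b$ and at $y$ in $D_{b'}$.
\end{lemma}
\begin{proof}
Say $C$ runs along $e$ from $y$ to $x$. Look at $D_b$ and $D_{b'}$ from the front of the black face bounded by $C$, so that this face lies to the left of $C$. Whether an edge with the black face on its left arrives at a crossing over or under is determined by the sign of that crossing. It leaves the previous crossing in the opposite way, since the diagram is alternating. The blocks $b$ and $b'$ have opposite signs, so $e$ passes over at $x$ if and only if it passes over at $y$. Seen from the back, over and under are interchanged.
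\end{proof}

\subsection{Marked chords}
Let $e\subset C$ be a sign change with ends $x$ and $y$. The arcs of $\tau$ along $e$ lift to a sequence of consecutive arcs $\ell_j\subset\partial\tE$, $j\in\mathbb Z$, which we index so that $\ell_j\subset\tE_+$ for large $j$. Let $\Delta_j$ be the page containing $\ell_j$. The sides of the pages $\Delta_j$ that face $\ell_{j-1}$ are all fronts or all backs. We call $e$ \emph{regular} if they are the sides given by Lemma \ref{lm:over}.

Interchanging $\tE_+$ and $\tE_-$ interchanges the regular and the non-regular sign changes. So we may assume that the choice in Section \ref{sec:spun} makes at least $m/2$ sign changes regular.

An \emph{$e$-chord} is a chord of $\hS$ in some $\Delta_j$ that joins $x$ to $y$ and has $W$ on its side facing $\ell_j$. For large $j$, the page $\Delta_j$ contains one. Given an $e$-chord $\gamma\subset\Delta_j$, let $Q$ be the piece adjacent to $\gamma$ on the side of $\Delta_j$ facing $\ell_{j-1}$. Since $x$ and $y$ lie in different blocks, at least one end of $\gamma$ is a cusp of $Q$. At such a cusp, $\partial Q$ continues along a chord in $\Delta_{j-1}$. If this chord joins $x$ to $y$, then it is again an $e$-chord, because it shares an end with $\gamma$. In that case we replace $\gamma$ by it and repeat.

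The process stops, since $\hS$ misses $\Delta_j$ for $j\ll0$. For each regular $e$, we thus obtain a piece $Q$ and an $e$-chord $\gamma\subset\partial Q$ with two properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{itm:stop} At no cusp end of $\gamma$ does $\partial Q$ continue along a chord joining $x$ to $y$.
\item\label{itm:over} If $\gamma$ has a smooth end, say at $x$, then $e$ passes over at $x$ when seen from the side on which $Q$ lies.
\end{enumerate}
We \emph{mark} this one chord of $\partial Q$, and we denote by $d(Q)$ the number of marks in $\partial Q$. Thus $\sum_Q d(Q)\geq m/2$.

The next lemma shows, in particular, that a rectangle never carries a mark.

\begin{lemma}\label{lm:piece}
Every piece $Q$ satisfies $c(Q)-2\chi(Q)\geq d(Q)$.
\end{lemma}
\begin{proof}
Note first that the chords marked for two different sign changes $e,e'$ do not share a cusp of $Q$. Otherwise $e$ and $e'$ would be the two edges of one state circle at the crossing arc through that cusp. They lie at opposite ends of this arc, so $W$ would lie on both sides of $\hS$ at the cusp. Hence $c(Q)\geq d(Q)$, which proves the lemma unless $Q$ is a disk.

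Let $Q$ be a disk projecting into $Y_b$. Call a cusp \emph{passive} if it is the only cusp end of a marked chord. A \emph{break} is either a cusp that lies on no marked chord, or a marked chord with two cusp ends. Then $c(Q)-d(Q)$ is the number of breaks, and we must show that there are at least two.

\smallskip
\noindent\textbf{Claim: if each end of a chord of $\partial Q$ is smooth or passive, then its ends have different labels.}

If both ends are smooth, they lie on different crossings by Lemma \ref{lm:normal}, and the claim follows from \ref{itm:smooth} and \eqref{eq:faces}.

Suppose then that one end is a passive cusp, on the crossing $y$. Let $\gamma$ be the marked chord at this cusp, and $x\in b$ the crossing at its smooth end. Let $\varepsilon$ be the edge of $D_b$ containing the cusp, and $f$ the white face bordering $\varepsilon$. The cusp has label $f$. By \ref{itm:over}, $\varepsilon$ passes over at $x$ when seen from the side of $\gamma$. So the label at the smooth end of $\gamma$ is not $f$, by \ref{itm:smooth} and \eqref{eq:faces}.

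It remains to consider the second chord $\gamma'$ at the cusp, which lies on the opposite side of the black face. Seen from there, $x$ is the end at which $\varepsilon$ passes under. If $\gamma'$ has a smooth end with label $f$, then that end lies on $x$, contradicting \ref{itm:stop}. Suppose instead that $\gamma'$ ends in a second passive cusp with label $f$. By \eqref{eq:faces}, this cusp lies on $\varepsilon$, and its marked chord lies on the same side as $\gamma$. By \ref{itm:over}, that marked chord also ends on $x$. The second cusp therefore lies on the crossing next to $x$ along $\varepsilon$, which is $y$. So $\gamma'$ has both ends on $y$, contradicting Lemma \ref{lm:normal}. This proves the claim.

\smallskip
The cyclic word of labels of $\partial Q$ is non-empty and reduces to the empty word. By the claim, there is at least one break. Suppose there is only one. By the claim again, the labels outside the break form a word $w$ with no two equal adjacent labels.

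\smallskip
\noindent\textbf{Case 1: the break is a cusp.}
Then $w$ has length one, so $\partial Q$ has two corners and two chords. Both chords lie in pages of one state circle, because they meet at a cusp. The second corner is not smooth, since by adequacy a smooth corner joins pages of different circles. Nor is it passive, since there is no smooth corner. This is a contradiction.

\smallskip
\noindent\textbf{Case 2: the break is a marked chord.}
Its two cusps lie on one edge of $D_b$, so their labels are equal and $w$ is empty. Then $\partial Q$ consists of two chords with the same ends, contradicting \ref{itm:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sign_changes}]
We may assume $m>0$. Lemmas \ref{lm:piece} and \ref{lm:euler} give
\[
\frac m2\leq\sum_Q d(Q)\leq\sum_Q\bigl(c(Q)-2\chi(Q)\bigr)=4g-2.\qedhere
\]
\end{proof}

\section{Knots on a hyperbolic handlebody-knot}\label{sec:genus_one}

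A \emph{Conway sphere} for $K$ is a $2$-sphere $\Sigma$ meeting $K$ in four points. It is \emph{compressible} if $\Sigma-K$ is compressible in $S^3-K$.

\begin{lemma}\label{lm:hyperbolic}
Suppose $K$ bounds a genus one Seifert surface $S$ such that $V:=N(S)$ is hyperbolic. Then $K$ is hyperbolic, and every Conway sphere for $K$ is compressible.
\end{lemma}
\begin{proof}
Write $V=S\times[-1,1]$, so that $K=\partial S\times\{0\}$ lies on $\partial V$. The surface $S$ is totally knotted, and hence incompressible.

Let $T\subset E(K)$ be an incompressible torus, isotoped to meet $S$ minimally. It is not contained in $E(V)$. So $T\cap E(V)$ consists of incompressible annuli, each parallel to an annulus in $\partial V$. By minimality, each of the latter annuli has $K$ as a core. The regions of parallelism are thus nested, and all curves of $T\cap S$ are parallel to $\partial S$. Hence $T$ lies in a regular neighborhood of $K$ and is $\partial$-parallel. Moreover, $K$ is not a torus knot, for then $S$ would be a fiber and $E(V)$ a handlebody. By Thurston \cite{Thu:82}, $K$ is hyperbolic.

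Suppose $\Sigma$ is an incompressible Conway sphere, isotoped to meet $S$ minimally. Then $\Sigma\cap S$ consists of two arcs and some circles. The circles are essential in $S$ and in $\Sigma-K$, so each separates the two arcs in $\Sigma$. Therefore $\Sigma\cap E(V)$ consists of incompressible annuli, all of which are $\partial$-parallel.

If there were a circle, one of these annuli would join a curve that bounds a disk in $V$ to a curve that is essential in $S$. Such curves are not parallel in $\partial V$. So $\Sigma\cap E(V)$ is a single annulus $A$, parallel to an annulus $A'\subset\partial V$. The two arcs of $K\cap A'$ form the tangle on one side of $\Sigma$, and the parallelism pushes them to disjoint arcs in $A$. This tangle is rational, so $\Sigma$ is compressible, a contradiction.
\end{proof}

For $2$-string tangle diagrams $T$ and $T'$, we write $T+T'$ for the horizontal sum. We write $\operatorname{num}(T)$ for the closure that joins the two upper ends and the two lower ends, and $\operatorname{den}(T)$ for the other closure.

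\begin{lemma}\label{lm:four}
Let $\sigma$ be an adequate homogeneous state of a prime diagram $D$ of a non-trivial knot, with $0<m\leq4$ sign changes. Then $D=\operatorname{num}(T_++T_-)$, where all crossings of $T_\pm$ have sign $\pm$. Apart from closed circles, smoothing leaves two vertical arcs in $T_+$ and two horizontal arcs in $T_-$.
\end{lemma}
\begin{proof}
Choose two points on different edges of a state circle $C$, and suppose no branch at $C$ is attached to both arcs between them. Then the points can be joined on each side of $C$ by an arc missing all branches. The resulting circle meets $D$ twice and has crossings on both sides, which is impossible.

Each state circle carries an even number of sign changes. All crossings of a branch that meet $C$ lie in one block and have one sign, so by the above, no circle carries exactly two. Thus one circle $C$ carries four and the others none. In particular, each branch at $C$ has constant sign.

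The sign changes divide $C$ into arcs $P_1,N_1,P_2,N_2$, with the positive branches attached to $P_1\cup P_2$ and the negative ones to $N_1\cup N_2$. By the first paragraph, some branch joins $P_1$ to $P_2$, and some branch joins $N_1$ to $N_2$. They lie on opposite sides of $C$, say the first inside. Then no branch inside joins $N_1$ to $N_2$, and no branch outside joins $P_1$ to $P_2$. So the ends of each $N_i$ can be joined inside $C$, and the ends of each $P_i$ outside $C$, by arcs missing all branches. These four arcs form a circle that separates $P_1\cup P_2$ and the positive branches from $N_1\cup N_2$ and the negative ones.
\end{proof}

We use the following facts on rational tangles; see \cite{KauLam:04}. Let $R$ be the standard alternating diagram of the tangle with fraction $p/q$ in lowest terms.
\begin{itemize}
\item If $|p|=1$, then $\operatorname{num}(R)$ represents the trivial knot.
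\item If $|p|>|q|>0$, then $\operatorname{num}(R)$ is reduced and alternating. If $|q|>|p|>0$, then so is $\operatorname{den}(R)$.
\item If $X$ has fraction $-p/q$ and $q\neq0$, then $\operatorname{num}(R+X)$ represents the trivial link of two components.
\end{itemize}

\begin{lemma}\label{lm:replace}
In the situation of Lemma \ref{lm:four}, suppose the knot $K$ represented by $D$ is prime, and the Conway sphere between $T_+$ and $T_-$ is compressible. Then $K$ is semi-adequate.
\end{lemma}
\begin{proof}
Up to mirror image, the sphere compresses on the side of $T_+$. Then $T_+$ is obtained from a rational tangle $R$, with fraction $p/q$, by tying knots $J_1,J_2$, possibly trivial, in its strings. Put $J:=J_1\#J_2$, and let $K'$ be the knot represented by $\operatorname{num}(R+T_-)$. Then $K=J\#K'$. The state graph of $\operatorname{num}(T_+)$ consists of the positive blocks of $D$, so it has no loop or bridge.

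\smallskip
\noindent\textbf{Case 1: $|p|<|q|$.}
Let $X$ be the standard diagram with fraction $-p/q$. One of its constant states leaves two horizontal arcs. Combine it with the state $+$ on $T_+$. The resulting state graph of $\operatorname{num}(T_++X)$ is the one-point union of those of $\operatorname{num}(T_+)$ and $\operatorname{den}(X)$. So the state is adequate and homogeneous, and the diagram is connected and reduced. By Theorem \ref{teo:ozawa}, the link is non-split. But it is obtained from the trivial link of two components by tying local knots, a contradiction.

\smallskip
\noindent\textbf{Case 2: $|p|=1$.}
Then $\operatorname{num}(T_+)$ represents $J$. So $J$ is semi-adequate, and it is non-trivial by Theorem \ref{teo:ozawa}. As $K$ is prime, $K=J$.

\smallskip
\noindent\textbf{Case 3: $|p|>|q|>0$.}
Give $\operatorname{num}(R+T_-)$ the constant state $-$. Its circles are those of the state $-$ of $\operatorname{num}(R)$, together with the closed circles in $T_-$. A crossing of $R$ is neither a loop nor a bridge, because $\operatorname{num}(R)$ is reduced and alternating.

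A crossing of $T_-$ joins two different circles of $\sigma$, at least one of which lies in $T_-$, so it is not a loop. It also lies on a cycle of negative edges in the state graph of $\sigma$. In the new graph, this cycle remains a cycle or becomes a path between two vertices of the connected graph of $\operatorname{num}(R)$. So the crossing is not a bridge.

Hence $K'$ is semi-adequate, and it is non-trivial by Theorem \ref{teo:ozawa}. As $K$ is prime, $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:genus_one}]
By Lemma \ref{lm:hyperbolic}, $K$ is hyperbolic, and hence prime. Semi-adequate knots are homogeneously adequate by definition.

Conversely, among the diagrams of $K$ with an adequate homogeneous state, let $D$ have the fewest crossings. If $D$ were a connected sum of two diagrams with crossings, both would inherit adequate homogeneous states, and one would represent $K$. So $D$ is prime, and hence reduced. By Theorem \ref{teo:sign_changes}, the state has $m\leq4$ sign changes. If $m=0$, it is constant. If $m>0$, then Lemmas \ref{lm:hyperbolic}, \ref{lm:four} and \ref{lm:replace} show that $K$ is semi-adequate.
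\end{proof}

\section{The knots $K_k$}\label{sec:examples}

We use the Kauffman bracket in which the empty diagram has value $1$ and a circle has value $\delta=-A^2-A^{-2}$. Let $U$ be the cup-cap diagram on two parallel strands. A \emph{positive crossing} of the two strands is $A\cdot1+A^{-1}U$, and a \emph{negative crossing} is its inverse. Put $u:=A^4$.

\subsection{The handlebody-knot}
For $n=\pm3$, let $\Theta_n$ be the diagram of the closed $2$-braid with $n$ positive crossings, together with a short \emph{rung} joining the two strands below the crossings. It is a diagram of a theta-curve, and the rung is an unknotting tunnel of the trefoil. Each of the two cycles through the rung has no crossings with itself.

Remove a small disk around one vertex of $\Theta_3$ and around one vertex of $\Theta_{-3}$. Glue the remaining diagrams along their boundaries so that the two rungs lie on different edges. Call the resulting diagram $\Theta$, and name its edges $e_1,e_2,e_3$ so that $e_1$ contains the rung of $\Theta_3$ and $e_3$ contains the rung of $\Theta_{-3}$.

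In the terminology of \cite{OzaWan:26}, a \emph{$\tau$-tangle} is a cone on three points properly embedded in a ball. It is \emph{rational} if removing a neighborhood of one of its edges leaves a rational $2$-string tangle, and the boundary point of that edge is its \emph{special end}.

\begin{theorem}[Ozawa-Wang {\cite[Lemmas 2.6, 2.7, Theorem 6.1]{OzaWan:26}}]\label{teo:OW}
Suppose a theta-curve is the union of two non-trivial rational $\tau$-tangles whose special ends lie on different edges. Then its regular neighborhood is a hyperbolic handlebody-knot.
\end{theorem}

This is the case in which the good rectangles on the two sides of the pair of pants cannot be matched. Each half of $\Theta$ is a rational $\tau$-tangle with its special end on the rung, and it is non-trivial because $\Theta_{\pm3}$ contains a trefoil. So $N(\Theta)$ is hyperbolic.

\subsection{The knots}
Let $k\geq15$ be odd, and put
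\[
(k_1,k_2,k_3):=(15,-9,k).
\]
Thicken $\Theta$ to a surface with the blackboard framing, and insert $k_i$ negative crossings between the two sides of the band along $e_i$. Here $-9$ negative crossings means nine positive ones. Call the surface $S_k$, and put $K_k:=\partial S_k$.

In $\Theta_{\pm3}$, the three edges have the same counterclockwise order at both vertices, so in $\Theta$ they have opposite orders. An odd number of half twists in all three bands amounts to turning one vertex over. Hence $S_k$ is a once-punctured torus, and $K_k$ is a knot. Its spine is $\Theta$, so $K_k$ satisfies the hypothesis of Theorem \ref{teo:genus_one}.

\begin{lemma}\label{lm:jones}
Both extreme coefficients of the Jones polynomial of $K_k$ have absolute value $2$, and its span is $k+14$.
\end{lemma}
\begin{proof}
We use the standard calculus of the Jones-Wenzl projector $P=1-\delta^{-1}U$; see Kauffman-Lins \cite{KauLin:94}. For odd $j$, a twist of $j$ negative crossings equals $A^{-j}(P-u^j\delta^{-1}U)$.

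Let $Y$ be the bracket of the doubled diagram $\Theta$ with $P$ inserted on all three edges. Let $B_i$ be the bracket of the doubled cycle $\Theta-e_i$ with $P$ inserted. Expand the three twists in $K_k$. A term with exactly two factors $U$ vanishes, and the term with three consists of two circles. Thus
\begin{equation}\label{eq:expansion}
\delta A^{k_1+k_2+k_3}\langle K_k\rangle
=\delta Y-\sum_{i=1}^3u^{k_i}B_i-u^{k_1+k_2+k_3}.
\end{equation}

Put $[3]:=u+1+u^{-1}$ and $[5]:=u^2+u+1+u^{-1}+u^{-2}$. Consider two doubled strands with projectors at all four ends. Let $I_r$, $r=0,1,2$, be the diagram with $r$ cups and $r$ caps between them, $X$ their positive crossing, and $H$ the two strands joined by a doubled rung with a projector. Then
\[
X=uI_0-\delta I_1+u^{-1}I_2,\qquad H=I_1-\delta^{-1}I_0,
\]
so $\delta H=(u-1)I_0+u^{-1}I_2-X$. On the channels of colors $4,2,0$, the eigenvalues of $X$ are $u,-u^{-1},u^{-2}$. Hence the closures of $X^n$ and $\delta HX^n$ have brackets
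\begin{align*}
\beta_n&=u^n[5]+(-u)^{-n}[3]+u^{-2n},\\
\eta_n&=(u-1)\beta_n+u^{-2n-1}[3]-\beta_{n+1},
\end{align*}
respectively. In particular,
\begin{align*}
\beta_3&=u^5+u^4+u^3+u^2+u-u^{-2}-u^{-3}-u^{-4}+u^{-6},\\
\eta_3&=-u^5-u^4-u^3-u^2-u-u^{-1}-u^{-3}+u^{-7},
\end{align*}
and $\beta_{-3},\eta_{-3}$ are obtained by replacing $u$ with $u^{-1}$.

The skein space of a disk with two or three projectors $P$ on its boundary is one-dimensional. So $Y$ and the $B_i$ are multiplicative under the gluing that forms $\Theta$, after division by their values on the planar theta-curve. Those values are $\delta^{-1}(u+u^{-1})[3]$ and $[3]$. Therefore
\[
\delta Y=\frac{\eta_3\,\eta_{-3}}{(u+u^{-1})[3]},\qquad
B_1=\beta_3,\qquad B_2=[3],\qquad B_3=\beta_{-3}.
\]
The five terms on the right of \eqref{eq:expansion} have the following extreme monomials.
\[
\begin{array}{c|cc}
\text{term}&\text{lowest}&\text{highest}\\\hline
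\delta Y&-u^{-10}&-u^{10}\\
-u^{15}B_1&-u^{9}&-u^{20}\\
-u^{-9}B_2&-u^{-10}&-u^{-8}\\
-u^{k}B_3&-u^{k-5}&-u^{k+6}\\
-u^{k+6}&-u^{k+6}&-u^{k+6}
\end{array}
\]
Since $k\geq15$, their sum has lowest monomial $-2u^{-10}$ and highest monomial $-2u^{k+6}$. Up to a factor $\pm u^j$, the Jones polynomial of $K_k$ in the variable $u^{-1}$ is this sum divided by $\delta^2=u+2+u^{-1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lm:jones}, the knots $K_k$, for odd $k\geq15$, are pairwise distinct. None of them is semi-adequate, since the Jones polynomial of a semi-adequate knot has an extreme coefficient $\pm1$ \cite{LicThi:88}. By Theorems \ref{teo:OW} and \ref{teo:genus_one}, they are hyperbolic knots of genus one, and none of them is homogeneously adequate.
\end{proof}

\end{document}
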